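\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[A Short Proof of Gillott's Concentration Theorem]{A Short Proof of Gillott's Generalisation of the Concentration-of-Measure Phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillott proved that, for any subset $\A$ of the discrete cube, all but an $\epsilon$ proportion of points can be sent into $\A$ with probability at least $\mu(\A)-\delta$ by flipping coordinates independently, where the squares of the flip probabilities sum to at most $\log(2/\epsilon)/(2\delta\epsilon)$. We give a short, self-contained proof, with the smaller bound $\log(1/\epsilon)/\delta$. It applies Marton's coupling to the set of exceptional points and then uses Markov's inequality once. The same coupling gives the optimal order $\log(1/(\epsilon\delta))$, and a stronger form of Gillott's second concentration theorem, on families of measure close to $1/2$.
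\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

How large can a family of sets be if the intersection of any two of its members must contain a prescribed structure, such as an arithmetic progression or a copy of a fixed graph? Questions of this kind go back to Simonovits and S\'os, and they are tied to isoperimetry. Identify subsets of $[n]$ with vectors in $\{0,1\}^n$, added modulo $2$, and write $\mu$ for the uniform measure. If $\A$ is such a family and $S$ consists of the sets that avoid the structure, then $\A+S$ contains no complement of a member of $\A$. Hence $\mu(\A+S)\leq 1-\mu(\A)$, and one wants to show that adding $S$ makes every large family grow.

Gillott \cite{Gillott} found a concentration theorem that does this. For $P\in[0,1]^n$, write $Y_P$ for a vector of independent bits whose $i$th bit is $1$ with probability $P_i$. All logarithms are natural.

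\begin{theorem}[Gillott {\cite[Theorem 1.1]{Gillott}}]\label{thm:gillott}
Let $\epsilon,\delta>0$ and $\A\subset\{0,1\}^n$. Every $x\in\{0,1\}^n$ outside a set of measure at most $\epsilon$ has a $P\in[0,1]^n$ with
\[
\norm{P}_2^2\leq\frac{\log(2/\epsilon)}{2\delta\epsilon}
\qquad\text{and}\qquad
\PP(x+Y_P\in\A)\geq\mu(\A)-\delta.
\]
\end{theorem}

From this and a companion theorem for families of measure close to $1/2$, he obtained the first non-trivial upper bounds for $C_4$-intersecting families and for $k$-AP-intersecting families with $k\geq4$. Building on his work, Han and Wang proved Alon's conjecture on graph-intersecting families (see the account in \cite{Keevash}), and Keevash \cite{Keevash} gave a non-trivial bound for $3$-APs. Kupavskii, Noskov, Sokolov and Terekhov \cite{KNST} proved the bound $32\cdot2^{-k}$ for $k$-APs by a multiplicative variant of his argument.

The only earlier proof of Theorem \ref{thm:gillott} that we know is the original one. It exposes a uniformly random point one coordinate at a time and steers it towards $\A$, so that the conditional probability of success is a submartingale. A drift computation controls $\norm{P}_2$, an exponential moment controls the lower tail of the submartingale, and a parameter is tuned to balance the two. The argument of \cite{KNST} also steers towards the target family.

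Our proof goes in the other direction. We start from a random \emph{exceptional} point and add noise that makes it \emph{exactly uniform}. It then lies in $\A$ with probability exactly $\mu(\A)$. There is no success probability to track and no parameter to tune, and only the size of the noise needs to be estimated.

The coupling we use is not new. It is the coordinate-by-coordinate coupling of Marton \cite{Marton86,Marton96}, and the bound on its cost is, apart from the constant, the case of fair bits of her transportation inequality (see also \cite{Dembo} and \cite[Chapter 8]{BLM}). We prove what we need from scratch. Our contribution is to notice that, given the starting point, this coupling flips the coordinates independently, and that Gillott's theorem therefore follows on applying it to the exceptional set.

Section 1 contains the whole proof of Theorem \ref{thm:gillott}. The later sections are supplements: Section 2 finds the optimal dependence on $\epsilon$ and $\delta$, and Section 3 treats the companion theorem.

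\section{The Main Result}

We prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<1$, $\delta>0$ and $\A\subset\{0,1\}^n$. Every $x\in\{0,1\}^n$ outside a set of measure at most $\epsilon$ has a $P\in[0,1]^n$ with
\[
\norm{P}_2^2\leq\frac{\log(1/\epsilon)}{\delta}
\qquad\text{and}\qquad
\PP(x+Y_P\in\A)\geq\mu(\A)-\delta.
\]
\end{theorem}

This contains Theorem \ref{thm:gillott} for all values of the parameters. That theorem is vacuous for $\epsilon\geq1$. For $\epsilon<1$, the number $\epsilon\log(1/\epsilon)$ is at most $\log(1/\epsilon)$ and also at most $1/e<\log2$, so $2\epsilon\log(1/\epsilon)<\log(2/\epsilon)$.

We first record the consequence for sumsets, deduced as in \cite[Corollary 1.3]{Gillott}. Gillott calls $S\subset\{0,1\}^n$ \emph{$(\gamma,C)$-well-spread} if $\PP(Y_P\in S)>1-\gamma$ whenever $\norm{P}_2^2\leq C$.

\begin{corollary}\label{cor:spread}
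Let $0<\epsilon<1$ and $C=2\log(1/\epsilon)/\epsilon$. If $\mu(\A)\geq\epsilon$ and $S$ is $(\epsilon/2,C)$-well-spread, then $\mu(\A+S)\geq1-\epsilon$.
\end{corollary}

\begin{proof}
Take $x$ and $P$ as in Theorem \ref{thm:main} with $\delta=\epsilon/2$. The probabilities of the events $x+Y_P\in\A$ and $Y_P\in S$ sum to more than $1$, so $x\in\A+S$.
\end{proof}

The idea of the proof can be seen on a single bit. Suppose its likelier value has probability $q$. To make the bit fair, keep that value with probability $1/(2q)$ when it appears, and always keep the other value. We do this to each coordinate in turn.

\begin{lemma}[Marton's coupling on the cube]\label{lem:coupling}
Let $X$ be a random point of $\{0,1\}^n$ with distribution $\nu$. There are vectors $P(x)\in[0,1]^n$, one for each $x$ with $\nu(x)>0$, with the following property. If $Y$ is distributed as $Y_{P(x)}$ given $X=x$, then $X+Y$ is uniform on $\{0,1\}^n$, and
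\[
\EE\norm{P(X)}_2^2\leq\EE\log\big(2^n\nu(X)\big).
\]
\end{lemma}

\begin{proof}
Put
\[
q_i(x)=\PP(X_i=x_i\mid X_j=x_j\text{ for all }j<i),
\qquad
P_i(x)=\max\Big(0,\,1-\frac{1}{2q_i(x)}\Big).
\]
Since $P_i(x)$ depends only on $x_1,\dots,x_i$, we may generate $(X,Y)$ in the order $X_1,Y_1,\dots,X_n,Y_n$: draw $X_i$ from its distribution given $X_1,\dots,X_{i-1}$, and then use a fresh coin to set $Y_i=1$ with probability $P_i(X)$.

Condition on everything generated before $X_i$. Let $b$ be a likeliest value of $X_i$, and let $q\geq1/2$ be its probability. If $X_i\neq b$ then $Y_i=0$, while if $X_i=b$ then $Y_i=0$ with probability $1/(2q)$. So $X_i+Y_i=b$ with probability exactly $1/2$, whatever came before. Hence $X+Y$ is uniform.

Under the same conditioning, the expectation of $P_i(X)^2$ is
\[
q\Big(1-\frac1{2q}\Big)^2=\frac{(q-\frac12)^2}{q}\leq2\big(q-\tfrac12\big)^2\leq q\log(2q)+(1-q)\log(2-2q),
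\]
where $0\log0=0$. The last step is Pinsker's inequality for a bit: the right-hand side and its derivative vanish at $q=1/2$, and its second derivative is $1/(q(1-q))\geq4$. That right-hand side is the conditional expectation of $\log(2q_i(X))$. Now take expectations and sum over $i$, using $\prod_i2q_i(X)=2^n\nu(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $K=\log(1/\epsilon)/\delta$, and let $\B$ be the set of $x$ for which there is no suitable $P$. We may assume that $\B$ is non-empty, which forces $\mu(\A)-\delta>0$. Apply Lemma \ref{lem:coupling} with $X$ uniform on $\B$, so that $\EE\norm{P(X)}_2^2\leq\log(1/\mu(\B))$.

Each $x\in\B$ has either $\PP(x+Y_{P(x)}\in\A)<\mu(\A)-\delta$ or $\norm{P(x)}_2^2>K$. As $X+Y$ is uniform,
\begin{equation}\label{eq:key}
\mu(\A)=\PP(X+Y\in\A)\leq\mu(\A)-\delta+\PP\big(\norm{P(X)}_2^2>K\big).
\end{equation}
Markov's inequality now gives $\delta\leq\log(1/\mu(\B))/K$, that is, $\mu(\B)\leq e^{-\delta K}=\epsilon$.
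\end{proof}

\section{The Dependence on $\epsilon$ and $\delta$}

In \cite[Section 4]{Gillott}, Gillott raises the possibility of improving the bound on $\norm{P}_2^2$. To obtain the correct order, we only need to estimate the last term of \eqref{eq:key} by an exponential moment. The computation is of the kind used for Talagrand's convex distance inequality \cite{Talagrand}; see also \cite{DZ}.

\begin{theorem}\label{thm:log}
For $0<\epsilon,\delta<1$, Theorem \ref{thm:main} also holds with the bound
\[
\norm{P}_2^2\leq2\log(1/\epsilon)+4\log(1/\delta).
\]
\end{theorem}

\begin{proof}
Let $K$ be the new bound, and define $\B$ and $X$ as before, so that \eqref{eq:key} holds. Condition as in the proof of Lemma \ref{lem:coupling}, and write $m=2q-1$ and $p=m/(1+m)$. The conditional expectation of $e^{P_i(X)^2/4}(2q_i(X))^{-1/2}$ is
\begin{equation}\label{eq:step}
\tfrac12\big(e^{p^2/4}\sqrt{1+m}+\sqrt{1-m}\big).
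\end{equation}
Apply $e^u\leq1+u/(1-u)$ with $u=p^2/2$. Since $1-u\geq1-p=1/(1+m)$, we get
\[
(1+m)e^{p^2/2}\leq1+m+\frac{m^2}{2}\leq\Big(1+\frac m2+\frac{m^2}8\Big)^2.
\]
The binomial series gives $\sqrt{1-m}\leq1-m/2-m^2/8$, so \eqref{eq:step} is at most $1$. Taking the product over $i$ by successive conditioning, and using $\prod_i2q_i(X)=1/\mu(\B)$, we obtain $\EE\exp(\norm{P(X)}_2^2/4)\leq\mu(\B)^{-1/2}$. By \eqref{eq:key} and Markov's inequality,
\[
\delta\leq e^{-K/4}\mu(\B)^{-1/2}=\delta\sqrt{\epsilon/\mu(\B)},
\]
so $\mu(\B)\leq\epsilon$.
\end{proof}

In particular, Corollary \ref{cor:spread} holds with $C=6\log(2/\epsilon)$.

For small $\epsilon$ and $\delta$, Theorem \ref{thm:log} is best possible up to a constant factor. Choose $a,b>0$ that a standard normal variable exceeds with probabilities $2\epsilon$ and $2\delta$ respectively. Let $\A$ consist of the sets of size at least $(n+b\sqrt n)/2$, so that $\mu(\A)\to2\delta$ as $n\to\infty$. A $2\epsilon+o(1)$ proportion of sets have size at most $(n-a\sqrt n)/2$, and these need at least $(a+b)\sqrt n/2$ flips to reach $\A$. If $\norm{P}_2^2\leq K$, then the number of flips has mean and variance at most $\sum_iP_i\leq\sqrt{Kn}$. By Chebyshev's inequality, any bound $K$ that is valid for all $n$ satisfies $K\geq(a+b)^2/4$, which has order $\log(1/\epsilon)+\log(1/\delta)$.

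\section{Families of Measure Close to One Half}

Gillott's bounds for cycles and $4$-APs use a separate result \cite[Theorem 3.1]{Gillott}, in which $\norm{P}_2$ is small. Its proof splits into two cases and uses Freedman's martingale inequality. It too follows from Lemma \ref{lem:coupling}, if we bias $X$ only slightly towards the exceptional set.

\begin{theorem}\label{thm:half}
Let $0<K\leq1$ and $\eta=K/100$, and let $\A\subset\{0,1\}^n$ satisfy $\mu(\A)\geq\frac12-\eta$. Then at least a $\frac12+\eta$ proportion of points $x$ have a $P\in[0,1]^n$ with $\norm{P}_2^2\leq K$ and $\PP(x+Y_P\in\A)>\eta$.
\end{theorem}

The success probability required in \cite[Theorem 3.1]{Gillott} is $(2K)^{3/2}/(1-(2K)^{1/2})$, and in \cite[Lemma 2.1]{Keevash} it is $K^{3/2}$. Both are less than $K/100$ for small $K$, so Theorem \ref{thm:half} implies both statements.

\begin{proof}
Let $\B$ be the set of $x$ with no suitable $P$, and suppose that $\beta=\mu(\B)>\frac12-\eta$. Taking $P=0$ shows that $\B$ is disjoint from $\A$. Hence $|\beta-\frac12|\leq\eta$, and so $\frac15\leq\beta(1-\beta)\leq\frac14$. Apply Lemma \ref{lem:coupling} to the distribution given by
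\[
2^n\nu(x)=1+\tfrac K2\big(1_{\B}(x)-\beta\big).
\]
Since $\log t\leq t-1$, we have
\[
\EE\norm{P(X)}_2^2\leq\EE\big(2^n\nu(X)-1\big)=\frac{K^2}{4}\beta(1-\beta)\leq\frac{K^2}{16}.
\]
Also $\PP(X\notin\B)=1-\beta-\frac K2\beta(1-\beta)\leq\frac12+\eta-\frac K{10}$. Arguing as in \eqref{eq:key},
\begin{align*}
\tfrac12-\eta\leq\PP(X+Y\in\A)
&\leq\PP(X\notin\B)+\eta+\PP\big(\norm{P(X)}_2^2>K\big)\\
&\leq\tfrac12+2\eta-\tfrac K{10}+\tfrac K{16}.
\end{align*}
This says that $\eta\geq K/80$, a contradiction.
\end{proof}

\section{Concluding Remarks}

Every flip probability in Lemma \ref{lem:coupling} is at most $1/2$. The same proofs therefore give Theorems \ref{thm:main}, \ref{thm:log} and \ref{thm:half} with the extra requirement that $P\in[0,\frac12]^n$. The proofs of the first two also apply with any function $f\colon\{0,1\}^n\to[0,1]$ in place of the indicator of $\A$, the conclusion being $\EE f(x+Y_P)\geq\EE_\mu f-\delta$.

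Gillott's argument has one feature, not part of the statement of his theorem, that ours lacks. It gives a rule that computes $P_i$ from $\A$ and $x_1,\dots,x_i$, whereas we bound the exceptional set without exhibiting $P$ for any given point. The applications in \cite{Gillott} and \cite{Keevash} use only the existence of $P$, while \cite{KNST} works directly with a rule of this kind.

\begin{thebibliography}{9}

\bibitem{BLM}
S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}, Oxford University Press, 2013.

\bibitem{Dembo}
A. Dembo, \emph{Information inequalities and concentration of measure}, Ann. Probab. \textbf{25} (1997), 927--939.

\bibitem{DZ}
A. Dembo and O. Zeitouni, \emph{Transportation approach to some concentration inequalities in product spaces}, Electron. Comm. Probab. \textbf{1} (1996), 83--90.

\bibitem{Gillott}
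B. Gillott, \emph{A generalisation of the concentration-of-measure phenomenon with applications to intersection problems}, arXiv:2606.30351 (2026).

\bibitem{Keevash}
P. Keevash, \emph{A non-trivial bound for 3AP-intersecting families}, arXiv:2609.18870 (2026).

\bibitem{KNST}
A. Kupavskii, F. Noskov, G. Sokolov and N. Terekhov, \emph{Families that intersect in an arithmetic progression}, arXiv:2610.26243 (2026).

\bibitem{Marton86}
K. Marton, \emph{A simple proof of the blowing-up lemma}, IEEE Trans. Inform. Theory \textbf{32} (1986), 445--446.

\bibitem{Marton96}
K. Marton, \emph{A measure concentration inequality for contracting Markov chains}, Geom. Funct. Anal. \textbf{6} (1996), 556--571.

\bibitem{Talagrand}
M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES \textbf{81} (1995), 73--205.

\end{thebibliography}

\end{document}
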